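\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{locthm}{Local Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\GH}{\mathcal{GH}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\begin{document}
\title{Isometries and Almost Isometries of\\ Gromov--Hausdorff Space and Gromov--Hausdorff Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lowther, Ivanov and Tuzhilin, the Gromov--Hausdorff space of compact metric spaces has no nontrivial isometries. We prove that this rigidity is stable and does not depend on compactness: \emph{a self-correspondence of distortion $\e$ of the Gromov--Hausdorff space, or of the class of all metric spaces, moves each space by at most $10^4\e$}. This follows from a local result: a ball of radius $r$, regarded as an abstract metric space with a marked center, determines the metric of its center truncated at the level $6r$. The factor $6$ is optimal. As a consequence, any two distinct clouds are at infinite Gromov--Hausdorff distance from each other.
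\end{abstract}

\section*{Introduction}
This paper is about mappings that preserve the Gromov--Hausdorff distance $d_{GH}$, exactly or approximately. We consider the Gromov--Hausdorff space $\cM$ of compact metric spaces~\cite{BBI} and the Gromov--Hausdorff class $\GH$ of all metric spaces~\cite{BIT}. On $\GH$ the distance can be infinite, and it can vanish on non-isometric spaces. The spaces at finite distance from a given one form a \emph{cloud}~\cite{Clouds}.

S.~Iliadis and N.~Schweber asked whether the identity is the only isometry of $\cM$ onto itself. G.~Lowther~\cite{Lowther} outlined a positive answer, and A.~Ivanov and A.~Tuzhilin~\cite{IT} gave a complete proof. That proof starts from the one-point space and the simplexes, and then applies Hausdorff measure and a local Mazur--Ulam theorem to the families of $n$-point spaces. It needs distances to be preserved exactly, and it needs finite spaces to be dense.

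Two questions arise. Does the theorem hold for non-compact spaces? Is it stable, in the way that isometries of Banach spaces are stable~\cite{HU,Gevirtz}? The closest results known to us belong to B.~Nesterov~\cite{Nesterov}. He showed that a correspondence of distortion $\e$ between the cloud of bounded spaces and a cloud invariant under a nontrivial rescaling sends the one-point space to within $2\e$ of the center of the latter cloud. He also showed that there is no correspondence of finite distortion between the clouds of a point and of the real line; see~\cite{MikhLip} for a Lipschitz analogue.

We answer both questions. For $0<D\le\infty$ let $\cM^D\subset\cM$ and $\GH^D\subset\GH$ consist of the spaces of diameter at most $D$. Thus $\cM^\infty=\cM$ and $\GH^\infty=\GH$, while for finite $D$ we get the closed balls centered at the one-point space. For a relation $F$ between metric spaces and $0\le\e<\infty$, we write $\dis F\le\e$ if for all $(A,A'),(B,B')\in F$ each of the values $d_{GH}(A,B)$ and $d_{GH}(A',B')$ is at most the other one plus $\e$.

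\begin{mainthm}
Let $\cX$ be $\cM^D$ or $\GH^D$, $0<D\le\infty$, and let $F$ be a correspondence between $\cX$ and itself with $\dis F\le\e$. Then $d_{GH}(X,Y)\le10^4\e$ for all $(X,Y)\in F$.
\end{mainthm}

The theorem of~\cite{IT} is the case $\cX=\cM$, $\e=0$. The linear dependence on $\e$ is optimal, since the transposition of two spaces at distance $\e$ has distortion at most $\e$. We do not determine the best constant. Surjectivity cannot be omitted, even for $\e=0$, see Proposition~\ref{prop:cone}.

Rigidity fails locally: sufficiently small balls of equal radii around generic $n$-point spaces are isometric~\cite{ITlocal}. Nevertheless, Main Theorem comes from a local statement. For $0<a\le\infty$ let $X\wedge a$ be the set $X$ with the metric $\min\{|xx'|,a\}$, and let $U_r(X)=\{Z\in\cX:d_{GH}(X,Z)<r\}$.

\begin{locthm}
Let $\cX$ be as above, and let $F\subset\cX\times\cX$ be a relation with $\dis F\le\e$. Suppose that $(X_0,Y_0)\in F$, $0<r\le\infty$, the domain of $F$ contains $U_r(X_0)$, and the range of $F$ contains $U_r(Y_0)$. Then
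$$
d_{GH}(X_0\wedge6r,\,Y_0\wedge6r)\le10^4\e.
$$
\end{locthm}

The factor $6$ cannot be increased, see Proposition~\ref{prop:six}.

The idea of the proof is to mark a point of a space by attaching to it a simplex of small diameter and very large cardinality. Cardinality considerations force $F$ to turn such a mark into a similar one, and this relates points of $X_0$ to points of $Y_0$. If marks of two spaces can be matched by a correspondence of distortion $2t$, then some space lying within $t/2$ of both carries marks enlarged by $t$. This last property is almost preserved by $F$, and it allows us to measure distances between marked points. Large simplexes already serve as test spaces in~\cite{Lowther,IT}, and also in~\cite{Zagidulin}, where balls that coincide as subclasses of $\GH$ are studied. We do not use the theorem of~\cite{IT}.

\section{Basic Definitions and Preliminary Results}

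\subsection{Correspondences and Gromov--Hausdorff Distance}
All metric spaces are nonempty. We write $\#X$ for cardinality, $|xy|$ for the distance between points, and $|xA|$ for the distance from a point to a set. Proper classes are understood in the sense of von Neumann--Bernays--G\"odel set theory with choice, as in~\cite{BIT}.

For a relation $S\subset X\times Y$ we use the usual notation $S(A)$, $S^{-1}$, and $T\circ S$ for images, inverse, and composition. Mappings are identified with their graphs. A relation $S$ is a \emph{correspondence} if $S(X)=Y$ and $S^{-1}(Y)=X$, and $\cR(X,Y)$ stands for the set of all correspondences. The \emph{distortion} of $S$ is
$$
\dis S=\sup\Bigl\{\bigl||xx'|-|yy'|\bigr|:(x,y),(x',y')\in S\Bigr\}.
$$
It satisfies $\dis(T\circ S)\le\dis T+\dis S$. It is convenient to double the Gromov--Hausdorff distance. By~\cite[Theorem~7.3.25]{BBI},
$$
d(X,Y):=2d_{GH}(X,Y)=\inf\bigl\{\dis S:S\in\cR(X,Y)\bigr\}.
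$$
For bounded spaces this gives $|\diam X-\diam Y|\le d(X,Y)\le\max\{\diam X,\diam Y\}$. Also,
\begin{equation}\label{eq:trunc}
d(X\wedge a,Y\wedge a)\le d(X,Y),\qquad d(X\wedge b,Y\wedge b)\le d(X\wedge a,Y\wedge a)+b-a,
\end{equation}
where in the second inequality $a\le b<\infty$. Indeed, truncation is a $1$-Lipschitz function of the distance, and raising the level from $a$ to $b$ adds to each distance a number from $[0,b-a]$.

\subsection{Small and Large Sets}

\begin{dfn}
Let $k\ge1$ be a cardinal and $u\ge0$. A subset of a metric space is \emph{$(k,u)$-small} if it can be covered by at most $k$ sets of diameter at most $u$. Otherwise it is \emph{$(k,u)$-large}. A set is \emph{$u$-separated} if all distances between its distinct points are greater than $u$.
\end{dfn}

A large set remains large if $k$ or $u$ is decreased.

\begin{prop}\label{prop:large}
The following statements hold.
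\begin{enumerate}
\item If a $(kl,u)$-large set is covered by at most $l$ sets, then one of them is $(k,u)$-large.
\item Let $S\in\cR(Z,W)$, $\dis S\le t$, and $A\subset Z$. If $A$ is $(k,u)$-small, then $S(A)$ is $(k,u+t)$-small. If $A$ is $(k,u+t)$-large, then $S(A)$ is $(k,u)$-large.
\item Each $(k,2u)$-large set has a $u$-separated subset of cardinality greater than $k$. Each $u$-separated set of cardinality greater than $k$ is $(k,u)$-large.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) and the first part of (2) follow from the definitions. The second part of (2) follows from the first one, because $A\subset S^{-1}(S(A))$. In (3), take a maximal $u$-separated subset. The closed balls of radius $u$ around its points cover the given set, so there are more than $k$ of them. Finally, a set of diameter at most $u$ contains at most one point of a $u$-separated set.
\end{proof}

\subsection{Two Auxiliary Spaces}
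The first construction modifies the standard midpoint between two metric spaces from~\cite{INT}.

\begin{prop}\label{prop:mid}
Let $S\in\cR(Z,W)$ and $\dis S\le2t$, where $0<t<\infty$. There is a metric space $Q$ with underlying set $S$ such that
\begin{enumerate}
\item $d(Q,Z)\le t$, $d(Q,W)\le t$, and $\diam Q\le\max\{\diam Z,\diam W,2t\}$;
\item if $u<t$ and $S$ contains a product $A\times B$ of two $(k,2u)$-large sets, then $Q$ is $(k,t+u)$-large.
\end{enumerate}
\end{prop}

\begin{proof}
For distinct $q=(z,w)$ and $q'=(z',w')$ in $S$ put $a=|zz'|$, $b=|ww'|$, and
$$
|qq'|=\max\Bigl\{\frac{a+b}2,\ t+\min\{a,b,t\}\Bigr\}.
$$
Both expressions under the maximum define metrics, the second one because its values lie in $[t,2t]$. Hence we get a metric. Since $|a-b|\le2t$, we have $a-t\le|qq'|\le a+t$, and the same holds for $b$. So both projections have distortion at most $t$, and (1) follows.

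In (2), Proposition~\ref{prop:large} gives $u$-separated subsets of $A$ and $B$ of the same cardinality greater than $k$. The graph of a bijection between them is a $(t+u)$-separated subset of $Q$.
\end{proof}

The second construction destroys the approximate symmetries of a space. It is an elementary substitute for approximation by generic spaces, cf.~\cite{Vikhrov}.

\begin{constr}\label{constr:rigid}
Given a metric space $X_0$, choose disjoint nonempty sets $C_a$, $a\in X_0$, of pairwise different cardinalities, and take them finite if $X_0$ is finite. We call them \emph{clusters}. On $X=\bigcup_aC_a$, put distinct points of one cluster at distance $600$, and points of different clusters $C_a$ and $C_b$ at distance $\max\{|ab|,1200\}$. This is a metric, and $d(X,X_0)\le1200$.
\end{constr}

\begin{prop}\label{prop:rigid}
For the space $X$ from Construction~$\ref{constr:rigid}$, each $S\in\cR(X,X)$ with $\dis S<600$ maps every cluster onto itself.
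\end{prop}

\begin{proof}
Nonzero distances in $X$ are at least $600$, so $S$ is a bijection. Neither $S$ nor $S^{-1}$ can turn the distance $600$ into a distance of at least $1200$. Hence $S$ maps each cluster bijectively onto a cluster, and the clusters have different cardinalities.
\end{proof}

\section{Sharpness of the Statements}
The two examples of this section are not used in the proofs of the theorems. Let $a\Delta_2$ be the two-point space of diameter $a$.

\begin{prop}\label{prop:six}
Let $\cX$ be $\cM$ or $\GH$, and let $a,b\ge6r>0$. Then there is an isometry of $U_r(a\Delta_2)$ onto $U_r(b\Delta_2)$ that takes $a\Delta_2$ to $b\Delta_2$.
\end{prop}

\begin{proof}
Put $R=2r$. A space $Z\in\cX$ lies in $U_r(a\Delta_2)$ iff, for some $R'<R$, it is the union of two nonempty parts $Z_1,Z_2$ of diameter at most $R'$ with all cross distances in $[a-R',a+R']$. The cross distances exceed $2R$, so the parts are unique up to order. Adding $b-a$ to all cross distances preserves the triangle inequalities and compactness. It defines a bijection of $U_r(a\Delta_2)$ onto $U_r(b\Delta_2)$ that takes center to center.

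Call $S\in\cR(Z,W)$ \emph{split} if $S\subset(Z_1\times W_1)\cup(Z_2\times W_2)$ for some numbering of the parts. Our bijection does not change the distortion of split correspondences. So it suffices to show that in each of the two balls the distance can be computed using split correspondences only.

Let $S$ be non-split, and put $\eta=\dis S$. Then $S$ meets at least three of the four blocks $Z_i\times W_j$. In particular, some $Z_i$ is related to both parts of $W$, and thus $\eta\ge R$. We claim that $|zz'|\le2R+\eta$ for all $(z,w),(z',w')\in S$. This is clear if $z,z'$ lie in one part, or if $w,w'$ do. Otherwise the two pairs lie in opposite blocks, and $S$ has an element $(z'',w'')$ in one of the other two blocks. After interchanging the two pairs if necessary, $z''$ lies in the same part as $z$, and $w''$ lies in the same part as $w'$. Then $|zz'|\le|zz''|+|z''z'|\le R+(R+\eta)$.

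The same bound holds in $W$. Thus, in both spaces, cross distances belong to $[2R,2R+\eta]$, and all other distances belong to $[0,\eta]$. Hence the split correspondence $(Z_1\times W_1)\cup(Z_2\times W_2)$ has distortion at most $\eta$.
\end{proof}

For $a=6r<b$, the truncations of the two centers at any level greater than $6r$ have different diameters. So the factor $6$ in Local Theorem is optimal.

The possibility of non-surjective isometric mappings of $\cM$ into itself was raised in~\cite{MikhH}. They exist, and they need not be close to the identity.

\begin{prop}\label{prop:cone}
For $X\in\cM$ let $\widehat X$ be obtained by adding one point at distance $\diam X+1$ from all points of $X$. Then $d(\widehat X,\widehat Y)=d(X,Y)$ for all $X,Y\in\cM$, and $\sup_Xd(\widehat X,X)=\infty$.
\end{prop}

\begin{proof}
Let $p\in\widehat X$ and $q\in\widehat Y$ be the new points. Adding $(p,q)$ to a correspondence between $X$ and $Y$ does not increase its distortion, so $d(\widehat X,\widehat Y)\le d(X,Y)$.

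Conversely, let $S\in\cR(\widehat X,\widehat Y)$ and $\eta=\dis S$. We show that $d(X,Y)\le\eta$. We may assume that $\diam Y\le\diam X$ and $\eta<\diam X$; then $S(p)\cap S(X)=\emptyset$. Put $S_0=S\cap(X\times Y)$, $A=S^{-1}(q)\cap X$, and $B=S(p)\cap Y$. The sets $A$ and $B$ have diameter at most $\eta$, and $S_0$ covers $X\setminus A$ and $Y\setminus B$. For $(x,y)\in S_0$, $x'\in X$, and $y'\in B$ we have
\begin{equation}\label{eq:cone}
|yy'|\ge|xp|-\eta\ge|xx'|-\eta.
\end{equation}
If $A\ne\emptyset$, then $q\notin S(p)$, so $B\ne\emptyset$. By~\eqref{eq:cone} and the symmetric inequality, $S_0\cup(A\times B)$ is a correspondence of distortion at most $\eta$. If $A=B=\emptyset$, take $S_0$. If $A=\emptyset\ne B$, then $(p,q)\in S$, and hence $\diam Y\le\eta$. In this case~\eqref{eq:cone} shows that $S_0\cup(\{x'\}\times B)$ is a correspondence of distortion at most $\eta$, for any $x'\in X$.

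Finally, for $X=a\Delta_2$ the space $\widehat X$ has three points at mutual distances at least $a$, so $d(\widehat X,X)\ge a$.
\end{proof}

\section{Invariance of Small Spaces}\label{sec:small}
From here through Proposition~\ref{prop:norm} we work in the following normalized setting. Fix $0<D\le\infty$. In the \emph{general case}, $\cX=\GH^D$. In the \emph{finite case}, $\cX$ consists of all finite spaces of diameter at most $D$, and the word ``cardinal'' means ``positive integer''. We fix a relation $F\subset\cX\times\cX$ and a number $\theta<1$ such that
$$
d(A',B')\le d(A,B)+\theta\quad\text{and}\quad d(A,B)\le d(A',B')+\theta\qquad\text{for all }(A,A'),(B,B')\in F.
$$
In the finite case we also assume that the diameters of all spaces occurring in $F$ are bounded by a common constant $M$. These assumptions hold for $F^{-1}$ as well.

The rounding of distances in the next proof is the device that R.~Fukano~\cite{Fukano} used to estimate the measure of non-compactness of balls in $\cM$.

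\begin{prop}\label{prop:transfer}
For each cardinal $k$ there is a cardinal $k^*\ge k$ with the following property. If $u\ge0$ is an integer, $(Z,Z')\in F$, and one of the spaces $Z,Z'$ is $(k,u)$-small, then the other one is $(k^*,u+1)$-small.
\end{prop}

\begin{proof}
It suffices to treat the case when $Z$ is small, since we can then do the same for $F^{-1}$ and take the larger cardinal. Fix a positive integer $N$ with $\theta+1/N<1$ and a set $I$ of cardinality $k$.

Write a $(k,u)$-small space $Z$ as a union of nonempty sets $Z_j$, $j\in I$, of diameter at most $u$; repetitions are allowed. For $z\in Z_j$ define the \emph{type} of $(z,j)$ to be
$$
\Bigl(j,\ \bigl(\lfloor N|zZ_l|\rfloor\bigr)_{l\in I}\Bigr)\in I\times\mathbb Z^I.
$$
The number $u$, together with the set of all types that occur, is called a \emph{code} of $Z$.

Suppose that $Z=\bigcup Z_j$ and $W=\bigcup W_j$ have the same code. Relate $z$ to $w$ if $(z,j)$ and $(w,j)$ have the same type for some $j$. This is a correspondence. Let $(z,w)$ and $(z',w')$ belong to it, and choose $l$ with $z'\in Z_l$ and $w'\in W_l$. Put $m=\lfloor N|zZ_l|\rfloor=\lfloor N|wW_l|\rfloor$. Then both $|zz'|$ and $|ww'|$ lie in $[m/N,\,(m+1)/N+u]$. Thus $d(Z,W)\le u+1/N$.

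The codes form a set. In the finite case the proposition is trivial for $u>M$, and the spaces occurring in $F$ have only finitely many codes with $u\le M$; we consider only these. For each code $c$ of a space from the domain of $F$, let $n_c$ be the least cardinality of a space $W'$ such that $(W,W')\in F$ for some $W$ with code $c$. Let $k^*$ be an upper bound for $k$ and all the $n_c$.

Now let $(Z,Z')\in F$, and let $Z$ have a code $c$ with the number $u$. For a pair $(W,W')$ realizing $n_c$ we get $d(Z',W')\le u+1/N+\theta<u+1$. Since $W'$ is $(k^*,0)$-small, $Z'$ is $(k^*,u+1)$-small by Proposition~\ref{prop:large}.
\end{proof}

\section{Marked Spaces}\label{sec:marks}
Fix a cardinal $n$. We use two kinds of marks, indexed by $i=1,2$. The first one has the larger diameter, and the second one has the larger cardinality. Put
$$
(u_{1,0},u_{1,1},u_{1,2})=(14,32,68),\qquad(u_{2,0},u_{2,1},u_{2,2})=(0,4,12),
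$$
so that $u_{i,m+1}=2(u_{i,m}+2)$. Define cardinals, first for $i=1$ and then for $i=2$, by
$$
k_{1,0}=n,\qquad k_{i,m+1}=(2nk_{i,m})^*\quad(m=0,1,2),\qquad p_i=2^{k_{i,3}},\qquad k_{2,0}=n+p_1.
$$
We abbreviate ``$(k_{i,m},u_{i,m})$-large'' to ``\emph{$[i,m]$-large}'', and similarly for small sets. A pair of points $b=(b_1,b_2)$ is called \emph{diagonal} if $b_1=b_2$.

\begin{constr}
Let $B$ be a metric space with $\#B\le n$, and let $b\in B^2$. Put $B[b]=B\sqcup P_1\sqcup P_2$, where $\#P_i=p_i$. Let $\pi\colon B[b]\to B$ be the identity on $B$ and send $P_i$ to $b_i$. Define a function $h$ to be $0$ on $B$ and $70$ on $P_1$. On $P_2$ put $h=70$ if $b$ is diagonal, and $h=14$ otherwise. For distinct $z,z'\in B[b]$ put
$$
|zz'|=\max\bigl\{|\pi(z)\pi(z')|,\,h(z),\,h(z')\bigr\}.
$$
This is a metric, $\dis\pi\le70$, and $\diam B[b]\le\max\{\diam B,70\}$.
\end{constr}

\begin{lem}\label{lem:marks}
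For $i=1,2$ the following statements hold.
\begin{enumerate}
\item The fiber $\pi^{-1}(b_i)$ is $(k_{i,3},u_{i,2}+1)$-large. If $b$ is diagonal, it is $(k_{2,3},69)$-large.
\item The complement of $\pi^{-1}(b_i)$ is $[i,0]$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $P_i$ is $(u_{i,2}+1)$-separated and has more than $k_{i,3}$ points. For diagonal $b$, the set $P_2$ is $69$-separated.

(2) The complement of $\pi^{-1}(b_1)$ consists of at most $n$ fibers of diameter at most $14$. The complement of $\pi^{-1}(b_2)$ has at most $n+p_1$ points.
\end{proof}

\begin{dfn}
Let $0<\mu<\infty$. A pair $(X,Y)\in F$ is \emph{$\mu$-interior} if $2\mu\le D$, each $Z\in\cX$ with $d(Z,X)\le\mu$ lies in the domain of $F$, and each $Z\in\cX$ with $d(Z,Y)\le\mu$ lies in the range of $F$.
\end{dfn}

The next lemma carries a matching of marks from one side of $F$ to the other.

\begin{lem}\label{lem:key}
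Let $t\ge71$ be an integer, let $(X,Y)$ be a $(t+71)$-interior pair with $\#X\le n$, and let $x\in X^2$. Let $(X[x],Z')\in F$, $(W,W')\in F$, $m\in\{0,1\}$, and $J\subset\{1,2\}$. Suppose that $S\in\cR(Z',W')$ has distortion at most $2t$ and, for each $i\in J$, contains a product of two $[i,m+1]$-large sets. Then there is $T\in\cR(X,W)$ such that $\dis T\le2t+72$ and $T(x_i)$ is $[i,m]$-large for each $i\in J$.
\end{lem}

\begin{proof}
Let $Q'$ be the space given by Proposition~\ref{prop:mid} for $S$ and $t$. It belongs to $\cX$, because $2t\le D$, and $S$ is finite in the finite case. Also, $d(Q',Y)\le t+d(Z',Y)\le t+71$. Hence $(Q,Q')\in F$ for some $Q$. Both $d(Q,X[x])$ and $d(Q,W)$ are less than $t+1$. Choose $S_1\in\cR(X[x],Q)$ and $S_2\in\cR(Q,W)$ of distortion at most $t+1$, and put $T=S_2\circ S_1\circ\pi^{-1}$. Then $\dis T\le2t+72$.

Fix $i\in J$, and put $k=k_{i,m}$, $u=u_{i,m}$. Since $u_{i,m+1}=2(u+2)$ and $u+2<t$, the space $Q'$ is $\bigl((2nk)^*,t+u+2\bigr)$-large. By Proposition~\ref{prop:transfer}, the space $Q$ is $(2nk,t+u+1)$-large.

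The space $Q$ is covered by the $S_1$-images of $\pi^{-1}(x_i)$ and of its complement. By Lemma~\ref{lem:marks} and Proposition~\ref{prop:large}, the second image is $(k,t+u+1)$-small. Therefore the first one is $(k,t+u+1)$-large, and its $S_2$-image $T(x_i)$ is $(k,u)$-large.
\end{proof}

\section{The Induced Correspondence between Pairs of Points}
We keep the cardinal $n$ from Section~\ref{sec:marks}. A \emph{base pair} is a $142$-interior pair $(X,Y)\in F$ with $\#X\le n$ and $\#Y\le n$. For such a pair, all the spaces $X[x]$ lie in the domain of $F$, and all the spaces $Y[y]$ lie in its range.

\begin{dfn}
Let $(X,Y)$ be a base pair, $x\in X^2$, and $y\in Y^2$. We write $x\leftrightarrow y$ if there exist $(X[x],Z')\in F$, $(W,Y[y])\in F$, and correspondences $T\in\cR(Y,Z')$ and $T'\in\cR(X,W)$ of distortion at most $214$, such that $T(y_i)$ and $T'(x_i)$ are $[i,1]$-large for $i=1,2$.
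\end{dfn}

This definition is symmetric under replacing $F$ by $F^{-1}$. So the statements below remain true with the two sides interchanged.

\begin{prop}\label{prop:corr}
Let $(X,Y)$ be a base pair. For each $x\in X^2$ there is $y\in Y^2$ with $x\leftrightarrow y$. If $x$ is diagonal, then $y$ can be chosen diagonal.
\end{prop}

\begin{proof}
Take $(X[x],Z')\in F$. Since $d(Y,Z')<71$, there is $T\in\cR(Y,Z')$ with $\dis T\le71$. By Lemma~\ref{lem:marks} and Proposition~\ref{prop:transfer}, the space $Z'$ is $(2nk_{i,2},u_{i,2})$-large for $i=1,2$. It is covered by the sets $T(v)$, $v\in Y$, and there are at most $n$ of them. Hence there are $y_1,y_2\in Y$ such that $T(y_i)$ is $[i,2]$-large.

If $x$ is diagonal, then $Z'$ is even $(2nk_{2,2},68)$-large, so some $T(v)$ is $(k_{2,2},68)$-large. This set is both $[1,2]$-large and $[2,2]$-large, and we take $y_1=y_2=v$.

Take $(W,Y[y])\in F$. The correspondence $\pi^{-1}\circ T^{-1}\in\cR(Z',Y[y])$ has distortion at most $141$, and it contains the products $T(y_i)\times\pi^{-1}(y_i)$ of $[i,2]$-large sets. Lemma~\ref{lem:key} with $t=71$, $m=1$, and $J=\{1,2\}$ gives $T'\in\cR(X,W)$ such that $\dis T'\le214$ and each $T'(x_i)$ is $[i,1]$-large. Thus $x\leftrightarrow y$.
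\end{proof}

\begin{prop}\label{prop:pointed}
Let $x\leftrightarrow y$ for a base pair $(X,Y)$, and let $\bar x\leftrightarrow\bar y$ for a base pair $(\bar X,\bar Y)$. Let $J\subset\{1,2\}$, $0\le\rho<\infty$, and suppose that $(X,Y)$ is $(\rho/2+286)$-interior. If some $E\in\cR(Y,\bar Y)$ with $\dis E\le\rho$ contains $(y_i,\bar y_i)$ for all $i\in J$, then some $E'\in\cR(X,\bar X)$ with $\dis E'\le\rho+572$ contains $(x_i,\bar x_i)$ for all $i\in J$.
\end{prop}

\begin{proof}
Take $Z'$ and $T$ from the definition of $x\leftrightarrow y$, and take $\bar Z'$ and $\bar T$ from the definition of $\bar x\leftrightarrow\bar y$. Put $t=\lceil\rho/2\rceil+214$, so that $t+71\le\rho/2+286$. The correspondence $\bar T\circ E\circ T^{-1}\in\cR(Z',\bar Z')$ has distortion at most $\rho+428\le2t$. For each $i\in J$ it contains the product $T(y_i)\times\bar T(\bar y_i)$ of $[i,1]$-large sets.

Apply Lemma~\ref{lem:key} with $m=0$ and $(W,W')=(\bar X[\bar x],\bar Z')$. We get $T_0\in\cR(X,\bar X[\bar x])$ such that $\dis T_0\le2t+72$ and $T_0(x_i)$ is $[i,0]$-large for $i\in J$. By Item~(2) of Lemma~\ref{lem:marks}, this set meets $\pi^{-1}(\bar x_i)$. Hence $E'=\pi\circ T_0$ contains $(x_i,\bar x_i)$ for $i\in J$, and $\dis E'\le2t+142\le\rho+572$.
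\end{proof}

\section{Completion of the Proofs}

\subsection{The Normalized Estimate}

\begin{prop}\label{prop:norm}
In the setting of Section~$\ref{sec:small}$, let $(X_0,Y_0)\in F$ and $0<R\le D/3$, where $R=\infty$ is allowed. Suppose that each $Z\in\cX$ with $d(Z,X_0)<R$ lies in the domain of $F$, and each $Z\in\cX$ with $d(Z,Y_0)<R$ lies in the range of $F$. Then $d(X_0\wedge3R,Y_0\wedge3R)\le10^4$.
\end{prop}

\begin{proof}
Both truncated spaces have diameter at most $3R$, so we may assume that $3R>10^4$. Let $X\in\cX$ be obtained from $X_0$ by Construction~\ref{constr:rigid}, and choose $Y$ with $(X,Y)\in F$. Then $d(X,X_0)\le1200$ and $d(Y,Y_0)\le1201$. Put $L=3R-4500$. For each finite $\ell\in[0,L]$ we have $1201+\ell/3+286<R$, and therefore
\begin{equation}\label{eq:int}
\text{the pair $(X,Y)$ is $(\ell/3+286)$-interior.}
\end{equation}

We first prepare some auxiliary pairs. For each $y\in Y^2$ with $\ell:=|y_1y_2|\le L$, consider the set
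$$
\bar Y=\bigl\{(v,v):v\in Y\bigr\}\cup\bigl\{(y_1,y_2)\bigr\}\subset Y^2
$$
with the metric $\frac23|v_1v_1'|+\frac13|v_2v_2'|$. On this set $|v_1v_1'|$ and $|v_2v_2'|$ differ by at most $\ell$. So the first and the second projections $\bar Y\to Y$ have distortions at most $\ell/3$ and $2\ell/3$, respectively. We have $\bar Y\in\cX$ and $d(\bar Y,Y)\le\ell/3$, so by~\eqref{eq:int} we can choose $\bar X$ with $(\bar X,\bar Y)\in F$. Since $d(\bar X,X)\le\ell/3+1$, this pair is $142$-interior, again by~\eqref{eq:int}. Make the symmetric construction for each $x\in X^2$ with $|x_1x_2|\le L$.

The spaces obtained, together with $X$ and $Y$, form a set, which is finite in the finite case. Let $n$ be an upper bound for their cardinalities. With this $n$, the pair $(X,Y)$ and all the auxiliary pairs are base pairs.

\begin{lem}\label{lem:dist}
If $x\leftrightarrow y$ for the base pair $(X,Y)$, then
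$$
\bigl|\min\{|x_1x_2|,L\}-\min\{|y_1y_2|,L\}\bigr|\le1144.
$$
\end{lem}

\begin{proof}
By symmetry, it suffices to show that $|x_1x_2|\le\ell+1144$ whenever $\ell=|y_1y_2|\le L$. Take the auxiliary pair $(\bar X,\bar Y)$ constructed for $y$, and the points $\bar y_1=(y_1,y_1)$ and $\bar y_2=(y_1,y_2)$ of $\bar Y$. By Proposition~\ref{prop:corr}, there are $\bar x\in\bar X^2$ with $\bar x\leftrightarrow\bar y$, and $a\in X$ with $(a,a)\leftrightarrow(y_1,y_1)$.

We apply Proposition~\ref{prop:pointed} with $J=\{1,2\}$ to the inverses of the two projections. In both cases $\rho\le2\ell/3$, so this is allowed by~\eqref{eq:int}. The first projection sends both $\bar y_i$ to $y_1$. Hence a correspondence of distortion at most $\ell/3+572$ relates $a$ to both $\bar x_i$, and so
$$
|\bar x_1\bar x_2|\le\ell/3+572.
$$
The second projection sends $\bar y_i$ to $y_i$. Hence a correspondence of distortion at most $2\ell/3+572$ relates $x_i$ to $\bar x_i$ for $i=1,2$, and so
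$$
|x_1x_2|\le|\bar x_1\bar x_2|+2\ell/3+572.
$$
Together these give $|x_1x_2|\le\ell+1144$.
\end{proof}

We return to the proposition. By Proposition~\ref{prop:corr}, the relation
$$
G=\bigl\{(a,b)\in X\times Y:(a,a)\leftrightarrow(b,b)\bigr\}
$$
is a correspondence. Let $(a_1,b_1),(a_2,b_2)\in G$, and choose $x\in X^2$ with $x\leftrightarrow(b_1,b_2)$. For each $i$, apply Proposition~\ref{prop:pointed} to $x\leftrightarrow(b_1,b_2)$ and $(a_i,a_i)\leftrightarrow(b_i,b_i)$, with $J=\{i\}$, $\rho=0$, and $E$ the identity of $Y$. We get a self-correspondence of $X$ of distortion at most $572$ that contains $(x_i,a_i)$. By Proposition~\ref{prop:rigid}, the points $x_i$ and $a_i$ lie in the same cluster. Therefore $\bigl||a_1a_2|-|x_1x_2|\bigr|\le600$: the two distances are equal if the clusters of $a_1$ and $a_2$ differ, and both belong to $\{0,600\}$ otherwise.

By Lemma~\ref{lem:dist}, the distortion of $G$ as a correspondence between $X\wedge L$ and $Y\wedge L$ is at most $1744$. Now~\eqref{eq:trunc} gives
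$$
d(X_0\wedge3R,Y_0\wedge3R)\le1744+4500+1200+1201<10^4.
$$
If $R=\infty$, then $L=3R$, and the summand $4500$ is not needed.
\end{proof}

\subsection{Proofs of Local Theorem and Main Theorem}
We use the notation of Local Theorem. If $6r>D$, then replacing $r$ by $D/6$ does not change the conclusion, so assume that $6r\le D$.

First let $\cX=\GH^D$. Take any $\e'>\e$ and divide the metrics of all spaces, as well as $D$, by $2\e'$. We arrive at the general case of Section~\ref{sec:small} with $\theta=\e/\e'$, and Proposition~\ref{prop:norm} applies with $R=r/\e'$. Scaling back, we obtain $d_{GH}(X_0\wedge6r,Y_0\wedge6r)\le10^4\e'$. It remains to let $\e'\to\e$.

The same argument proves Local Theorem for the family of all finite spaces of diameter at most $D$, provided that $r<\infty$. Indeed, we may discard the pairs $(A,A')\in F$ with $d_{GH}(A,X_0)>r+\e$. The hypotheses are preserved, and the remaining spaces have uniformly bounded diameters, as the finite case requires.

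Now let $\cX=\cM^D$. Since $X_0$ and $Y_0$ are bounded, we may assume that $r<\infty$. For $0<\eta<r$, let $F_\eta$ consist of all pairs $(A,A')$ of finite spaces from $\cX$ such that $d_{GH}(A,Z)\le\eta$ and $d_{GH}(A',Z')\le\eta$ for some $(Z,Z')\in F$. Then $\dis F_\eta\le\e+4\eta$. Choose finite $\eta$-nets $X_\eta\subset X_0$ and $Y_\eta\subset Y_0$, so that $(X_\eta,Y_\eta)\in F_\eta$. Every compact space has a finite $\eta$-net. Hence the domain of $F_\eta$ contains all finite spaces from $U_{r-\eta}(X_\eta)$, and its range contains all finite spaces from $U_{r-\eta}(Y_\eta)$. By the previous paragraph,
$$
d_{GH}\bigl(X_\eta\wedge6(r-\eta),\,Y_\eta\wedge6(r-\eta)\bigr)\le10^4(\e+4\eta).
$$
Using~\eqref{eq:trunc} and letting $\eta\to0$, we obtain Local Theorem.

Main Theorem follows by applying Local Theorem with $r=\infty$ to each pair $(X,Y)\in F$. \qed

\subsection{Corollaries}

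\begin{cor}
Let $\cX$ be $\cM^D$, $\GH^D$, or a cloud. Let $f\colon\cX\to\cX$ satisfy $\dis f\le\e$, and suppose that each space from $\cX$ is at Gromov--Hausdorff distance at most $\delta$ from some value of $f$. Then $d_{GH}\bigl(f(X),X\bigr)\le10^4(\e+2\delta)$ for all $X\in\cX$. In particular, after spaces at zero distance are identified, the identity is the only isometry of $\cX$ onto itself.
\end{cor}

\begin{proof}
The pairs $(X,Y)$ with $d_{GH}\bigl(f(X),Y\bigr)\le\delta$ form a correspondence of distortion at most $\e+2\delta$. Apply Local Theorem with $r=\infty$, noting that the cloud of $X$ is the ball $U_\infty(X)$ in $\GH$.
\end{proof}

\begin{cor}
There is no correspondence of finite distortion between two distinct clouds. In other words, the Gromov--Hausdorff distance between them is infinite.
\end{cor}

\begin{proof}
By Local Theorem with $r=\infty$, spaces related by such a correspondence would be at finite distance from each other.
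\end{proof}

\begin{cor}
Let $X$ and $Y$ be compact length spaces. If there is an isometry of a neighborhood of $X$ in $\cM$ onto a neighborhood of $Y$ in $\cM$ that takes $X$ to $Y$, then $X$ and $Y$ are isometric.
\end{cor}

\begin{proof}
By Local Theorem, the compact spaces $X\wedge6r$ and $Y\wedge6r$ are isometric for some $r>0$. Truncation does not change the lengths of curves, so the same bijection is an isometry between $X$ and $Y$.
\end{proof}

\end{document}
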